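\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\dd}{\,\mathrm{d}}

\title[$L_2$-variation of L\'evy driven BSDEs: a short proof]
{$L_2$-variation of L\'evy driven BSDEs:\\ a short proof without Malliavin derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Geiss and Steinicke which relates fractional
smoothness to the $L_2$-regularity of the solution $(Y,Z)$ of a L\'evy driven backward
stochastic differential equation (BSDE) with Lipschitz generator. The estimates come from
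Taylor's formula for a power series with non-negative coefficients and from a closed set
which is invariant under the Picard map. The BSDE is never differentiated and its data are
never smoothed. The proof also yields a stronger bound for the increments of $Z$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to simplify the proof of the main result of C.~Geiss and
Steinicke \cite{GS}, Theorem 5.1, on the $L_2$-variation of BSDEs driven by a square
integrable L\'evy process $X$.

Estimates of this kind are needed to control the error of time discretizations, see
\cite{Zhang,BT} for the Brownian case and \cite{BE} for equations with jumps. Gobet and
Makhlouf \cite{GM} obtained them for irregular functions of the terminal value of a
diffusion. C.~Geiss, S.~Geiss and Gobet \cite{GGG} allowed the terminal condition to depend
on finitely many values of the diffusion. In \cite{GS}, the terminal condition belongs to a
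space $\HH$, associated with a partition $0=r_0<\dots<r_m=T$, which contains all square
integrable Borel functions of $(X_{r_1},\dots,X_{r_m})$. It is shown there that the condition
\[
 \bigl\|Y_{r_k}-\E[Y_{r_k}\,|\,\mathcal F_s]\bigr\|_{L_2}^2\le c\,(r_k-s)^{\theta_k},
 \qquad r_{k-1}\le s\le r_k,
\]
is equivalent to a bound for the increments of $Y$ and to a bound for the growth of $Z$,
and that it implies a bound for the increments of $\int Z_{t,x}h(x)\mu(\mathrm dx)$, where
$h$ is a test function of the jump variable.

The proof in \cite{GS} is the only one we know of. It uses the Malliavin differentiability
of solutions to BSDEs, the Clark--Ocone--Haussmann formula, the invariance theory of
Baumgartner and S.~Geiss \cite{BG}, combinatorial estimates of chaos kernels, and a
representation of $Z$ by stochastic weights. The estimates are derived for smooth data and
then extended by approximation.

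Our proof needs none of these tools. For $\eta\in\HH$, the function
$t\mapsto\|\E[\eta|\mathcal F_t]\|^2_{L_2}$ is a power series with non-negative coefficients
on each interval of the partition. So one application of Taylor's formula bounds both the
martingale integrand of $\eta$ and its increments. We then measure the smoothness of the
generator $\ff_t$, evaluated along the solution, by
$\|\ff_t-\E[\ff_t|\mathcal F_s]\|_{L_2}$. This quantity passes directly through Lipschitz
functions, and a weighted bound for it defines a closed set which the Picard map preserves.
Both estimates for $Z$ follow from this one bound. The increments of $Z$ are even
estimated in norm, without a test function.

Several ingredients have predecessors. The power series was used to describe fractional
smoothness by S.~Geiss and Hujo \cite{GH} and, for L\'evy processes, by C.~Geiss, S.~Geiss and
Laukkarinen \cite{GGL}, who also use the martingale property of the integrand. Our
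Lemma~\ref{lem:taylor} is a version of \cite{GS}, Lemmas 5.3 and 5.4, which does not assume
differentiability. Lemma~\ref{lem:sigma} goes back to \cite{BG}, where orthogonal polynomials
are mentioned as a possible approach; we prove it in that way. The Picard iteration transports
the chaos structure in \cite{GS}, Theorem 4.2, and Malliavin differentiability in
\cite{EPQ}. The comparison with the equation with zero generator, and the resulting weakly
singular integrals, occur in \cite{GM,GGG}. Finally, replacing derivatives by distances to
conditional expectations is the idea behind the decoupling method of \cite{GGG} and of
S.~Geiss and Ylinen \cite{GY}.

Section~\ref{sec:setting} fixes the notation and lists the classical facts we rely on.
Section~\ref{sec:H} contains two lemmas on the space $\HH$, and
Section~\ref{sec:picard} deals with the Picard map. The theorem is stated and proved in
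Section~\ref{sec:main}.

\section{Setting}\label{sec:setting}

Let $X=(X_t)_{t\in[0,T]}$ be a square integrable L\'evy process on a complete probability
space, with Brownian part $\sigma W$, L\'evy measure $\nu$, compensated jump measure
$\tilde N$ and augmented natural filtration $(\mathcal F_t)$. Put
\[
 M(\mathrm dt,\mathrm dx):=\sigma\dd W_t\,\delta_0(\mathrm dx)+x\tilde N(\mathrm dt,\mathrm dx),
 \qquad
 \mu(\mathrm dx):=\sigma^2\delta_0(\mathrm dx)+x^2\nu(\mathrm dx).
\]
Then $\mu$ is finite and $X_t=\gamma t+M(]0,t]\times\R)$ for some $\gamma\in\R$. We write
$\lambda$ for the Lebesgue measure, $\E_t:=\E[\,\cdot\,|\mathcal F_t]$ and
$L_2:=L_2(\Omega,\mathcal F_T,\PP)$. The norms of $L_2$ and of $L_2(\PP\otimes\mu)$ are both
denoted by $\|\cdot\|$. Let $H$ be the space of predictable random fields $(z_{t,x})$ with
$\int_0^T\|z_t\|^2\dd t<\infty$, where $z_t:=z_{t,\cdot}$. We fix $\kappa'\in L_2(\mu)$ and set
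\[
 \bar z_t:=\int_\R z_{t,x}\,\kappa'(x)\,\mu(\mathrm dx),
 \qquad\text{so that}\qquad \|\bar z_t\|\le\|\kappa'\|_{L_2(\mu)}\|z_t\|.
\]
We study the BSDE
\begin{equation}\label{bsde}
 Y_t=\xi+\int_t^Tf(s,X_s,Y_s,\bar Z_s)\dd s-\int_{]t,T]\times\R}Z_{s,x}\,M(\mathrm ds,\mathrm dx),
 \qquad 0\le t\le T,
\end{equation}
with $\xi\in L_2$, under the assumption
\begin{itemize}
\item[$(A_f)$] $f:[0,T]\times\R^3\to\R$ is continuous, and
\[
 |f(t,x,y,z)-f(t,x',y',z')|\le L_f\,(|x-x'|+|y-y'|+|z-z'|).
\]
\end{itemize}
There is a unique solution $(Y,Z)$ such that $Y$ is adapted and c\`adl\`ag,
$\E\sup_t|Y_t|^2<\infty$ and $Z\in H$, see \cite{TL,BBP}. We abbreviate
$\ff_t:=f(t,X_t,Y_t,\bar Z_t)$ and note that $\int_0^T\|\ff_t\|^2\dd t<\infty$.

Let $I_n$ be the multiple integral with respect to $M$. By It\^o's theorem \cite{Ito56},
every $\eta\in L_2$ is an orthogonal sum $\eta=\sum_{n\ge0}I_n(u_n)$ with unique symmetric
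kernels $u_n\in L_2((\lambda\otimes\mu)^{\otimes n})$. One has
$\|I_n(u_n)\|^2=n!\,\|u_n\|^2_{L_2((\lambda\otimes\mu)^{\otimes n})}$ and
$\E_tI_n(u_n)=I_n(u_n\one_{]0,t]^n})$, where the indicator acts on the time variables.
Writing multiple integrals as iterated ones gives the martingale representation
\begin{equation}\label{zeta}
 \eta=\E\eta+\int_{]0,T]\times\R}\zeta_{t,x}(\eta)\,M(\mathrm dt,\mathrm dx),
 \qquad
 \zeta_{t,x}(\eta)=\sum_{n\ge1}nI_{n-1}\bigl(u_n((t,x),\cdot)\one_{]0,t]^{n-1}}\bigr),
\end{equation}
with convergence in $H$. The map $\zeta:L_2\to H$ is linear and bounded, and
\begin{equation}\label{iso}
 \|\E_t\eta-\E_s\eta\|^2=\int_s^t\|\zeta_r(\eta)\|^2\dd r,\qquad s\le t.
\end{equation}

We also recall the link with orthogonal polynomials. Call a function $e(s,x)$ \emph{basic
over the interval} $\Lambda$ if
\[
 e=\one_{\Lambda\times\{0\}}\qquad\text{or}\qquad e=x^{-1}\one_{\Lambda\times B},
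\]
where $B$ is a Borel set at positive distance from $0$. Then $I_1(e)$ is a Gaussian or a
centered Poisson variable, and $I_n(e^{\otimes n})=P_{e,n}(I_1(e))$ for a monic polynomial
$P_{e,n}$ of degree $n$, of Hermite or Charlier type (see \cite{Ito51} and
\cite{Privault}, Chapters 5 and 6). Multiple integrals factorize over disjoint supports.
Hence, for basic $e_1,\dots,e_d$ with disjoint supports,
\begin{equation}\label{poly}
 I_{n_1+\dots+n_d}\bigl(e_1^{\otimes n_1}\otimes\dots\otimes e_d^{\otimes n_d}\bigr)
 =\prod_{i=1}^dP_{e_i,n_i}(I_1(e_i)).
\end{equation}

\section{The spaces $\HH_t$}\label{sec:H}

Fix $0=r_0<r_1<\dots<r_m=T$. Let $\Lambda_j:=\,]r_{j-1},r_j]$ and
$\Lambda_\alpha:=\Lambda_{\alpha_1}\times\dots\times\Lambda_{\alpha_n}$ for
$\alpha\in\{1,\dots,m\}^n$. As in \cite{GS}, $\HH_t$ is the closed subspace of all
$\sum_nI_n(u_n)\in L_2$ whose kernels have the form
\begin{equation}\label{kernels}
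 u_n((t_1,x_1),\dots,(t_n,x_n))
 =\sum_\alpha\varphi_n^\alpha(x_1,\dots,x_n)\,\one_{\Lambda_\alpha\cap]0,t]^n}(t_1,\dots,t_n),
 \qquad\varphi_n^\alpha\in L_2(\mu^{\otimes n}),
\end{equation}
and $\HH:=\HH_T$. Symmetrization preserves this form. Moreover, $X_t\in\HH_t$, and
$\E_t\HH_a\subseteq\HH_t$ for $t\le a$.

\begin{lem}\label{lem:sigma}
For each $t$ there is a $\sigma$-algebra $\mathcal G_t$ such that
$\HH_t=L_2(\Omega,\mathcal G_t,\PP)$. In particular, a Lipschitz function of finitely many
elements of $\HH_t$ belongs to $\HH_t$.
\end{lem}

\begin{proof}
Let $\mathcal E$ consist of the functions which are basic over one of the intervals
$\Lambda_j\cap\,]0,t]$, and let $\mathcal G_t:=\sigma(I_1(e):e\in\mathcal E)$. Any finitely
many members of $\mathcal E$ lie in the span of a finite subfamily with disjoint supports.
Thus, by \eqref{poly},
\[
 \operatorname{span}\{I_n(e_1\otimes\dots\otimes e_n):n\ge0,\ e_i\in\mathcal E\}
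 =\{\text{polynomials in the variables } I_1(e),\ e\in\mathcal E\}.
\]
The left-hand side is dense in $\HH_t$, because the functions $\one_{\{0\}}$ and
$x^{-1}\one_B$ span a dense subspace of $L_2(\mu)$. The right-hand side is dense in
$L_2(\Omega,\mathcal G_t,\PP)$, because the $I_1(e)$ have finite exponential moments.
\end{proof}

From now on we consider one interval $\Lambda_k$ at a time and write
\[
 q:=r_{k-1},\qquad R:=r_k.
\]

\begin{lem}\label{lem:taylor}
Let $q<a\le R$ and $\eta\in\HH_a$.
\begin{enumerate}
\item[(i)] The series \eqref{zeta} for $\zeta_t=\zeta_t(\eta)$ converges in
$L_2(\PP\otimes\mu)$ for every $t\in\,]q,a[$. On this interval it defines a norm continuous
martingale, and $\bar\zeta_t\in\HH_t$.
\item[(ii)] Let $K\ge0$ and $\theta\in\,]0,1]$ be such that
$\|\eta-\E_r\eta\|\le K(a-r)^{\theta/2}$ for all $r\in\,]q,a[$. Then, for $q<s<t<a$,
\begin{align}
 \|\zeta_t\|^2&\le K^2(a-t)^{\theta-1},\label{est0}\\
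 \|\E_t\eta-\E_s\eta\|^2&\le K^2(t-s)(a-t)^{\theta-1},\label{est1}\\
 \|\zeta_t-\zeta_s\|^2&\le2K^2\int_s^t(a-r)^{\theta-2}\dd r\le2K^2(t-s)(a-t)^{\theta-2}.
 \label{est2}
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{kernels}, $u_n((t,x),\cdot)$ does not depend on $t\in\,]q,a[$. So the terms of
the series \eqref{zeta} are norm continuous martingales on $]q,a[$. They are orthogonal to
each other, and their norms are non-decreasing in $t$. As the series converges for almost
every $t$, it converges locally uniformly on $]q,a[$. Integrating in $x$ against
$\kappa'\dd\mu$ leaves kernels of the form \eqref{kernels}, hence $\bar\zeta_t\in\HH_t$.

(ii) For $t\in[q,a]$ let
\[
 \Phi(t):=\|\E_t\eta\|^2
 =\sum_nn!\sum_\alpha\|\varphi_n^\alpha\|^2_{L_2(\mu^{\otimes n})}\,
 \lambda^{\otimes n}(\Lambda_\alpha\cap\,]0,t]^n).
\]
Each of these volumes is a non-negative multiple of a power of $t-q$. Thus $\Phi$ is a power
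series in $t-q$ with non-negative coefficients, and Taylor's formula gives, for $r\in\,]q,a[$,
\begin{equation}\label{taylor}
 (a-r)\Phi'(r)+\tfrac12(a-r)^2\Phi''(r)\le\Phi(a)-\Phi(r)=\|\eta-\E_r\eta\|^2\le K^2(a-r)^\theta.
\end{equation}
Both terms on the left are non-negative. By \eqref{iso} and continuity,
$\|\zeta_t\|^2=\Phi'(t)$. This proves \eqref{est0} and, using \eqref{iso} again,
\eqref{est1}. Since $\zeta$ is a martingale,
$\|\zeta_t-\zeta_s\|^2=\Phi'(t)-\Phi'(s)=\int_s^t\Phi''(r)\dd r$, and \eqref{est2} follows.
\end{proof}

We always use the continuous version of $\zeta(\eta)$ provided by this lemma.

\section{The Picard map}\label{sec:picard}

Assume $(A_f)$. Let $\mathcal L$ be the Hilbert space of progressively measurable processes
$(g_a)_{a\in]q,R]}$ with $\int_q^R\|g_a\|^2\dd a<\infty$. For $g\in\mathcal L$, let
$(Y^g,Z^g)$ be the solution on $[q,R]$ of the BSDE with terminal value $Y_R$ and generator
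$g$, that is,
\begin{equation}\label{Yg}
 Y^g_t=\E_tY_R+\int_t^R\E_tg_a\dd a,\qquad Z^g=\zeta\Bigl(Y_R+\int_q^Rg_a\dd a\Bigr).
\end{equation}
Define $\Psi:\mathcal L\to\mathcal L$ by
\[
 \Psi(g)_t:=f(t,X_t,Y^g_t,\bar Z^g_t).
\]
For $g=\ff$ we recover $(Y,Z)$, so that $\Psi(\ff)=\ff$. The next lemma is the usual
contraction argument.

\begin{lem}\label{lem:fix}
Every non-empty closed subset of $\mathcal L$ which $\Psi$ maps into itself contains $\ff$.
\end{lem}

\begin{proof}
For two elements of $\mathcal L$, denote the differences of the corresponding processes by
$\delta g$, $\delta Y$, $\delta Z$. Since $\delta Y_R=0$, It\^o's formula for
$e^{\rho t}|\delta Y_t|^2$ yields, for $\rho>0$,
\[
 \int_q^Re^{\rho t}\bigl(\rho\|\delta Y_t\|^2+\|\delta Z_t\|^2\bigr)\dd t
 \le2\int_q^Re^{\rho t}\|\delta Y_t\|\|\delta g_t\|\dd t
 \le\int_q^Re^{\rho t}\Bigl(\frac\rho2\|\delta Y_t\|^2+\frac2\rho\|\delta g_t\|^2\Bigr)\dd t.
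\]
By $(A_f)$ it follows that, for large $\rho$, $\Psi$ is a strict contraction in the equivalent
norm $(\int_q^Re^{\rho t}\|g_t\|^2\dd t)^{1/2}$. Hence $\Psi^n(g)\to\ff$ for every $g$.
\end{proof}

The first set to which we apply this is the closed subspace
\[
 \mathcal C:=\{g\in\mathcal L:g_a\in\HH_a\text{ for a.e. }a\}.
\]

\begin{lem}\label{lem:structure}
Let $\xi\in\HH$. For every $k$ one has $Y_R\in\HH_R$, $\Psi(\mathcal C)\subseteq\mathcal C$
and $\ff\in\mathcal C$. Moreover, if $g\in\mathcal C$, then
\begin{equation}\label{Zg}
 Z^g_t=\zeta_t(Y_R)+\int_t^R\zeta_t(g_a)\dd a
 \qquad\text{in }L_2(\PP\otimes\mu),\text{ for a.e. }t\in\,]q,R[.
\end{equation}
\end{lem}

\begin{proof}
We use backward induction on $k$, starting from $Y_T=\xi$. Suppose that $Y_R\in\HH_R$ and let
$g\in\mathcal C$. The bounded operator $\zeta$ commutes with the integral in \eqref{Yg}, and
$\zeta_t(g_a)=0$ for $t>a$. So \eqref{Zg} follows from Fubini's theorem. (On $\{t<a\}$ the
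map $(t,a)\mapsto\zeta_t(g_a)$ is jointly measurable, being the limit of
$n\int_t^{t+1/n}\zeta_r(g_a)\dd r$.)

By \eqref{Yg}, $Y^g_t\in\HH_t$ for all $t\in[q,R]$. By \eqref{Zg} and
Lemma~\ref{lem:taylor}(i), $\bar Z^g_t\in\HH_t$ for a.e.\ $t$. Hence $\Psi(g)\in\mathcal C$ by
Lemma~\ref{lem:sigma}. Lemma~\ref{lem:fix} now gives $\ff\in\mathcal C$, and therefore
$Y_q=Y^{\ff}_q\in\HH_q$, which completes the induction step.
\end{proof}

\section{$L_2$-variation of $(Y,Z)$}\label{sec:main}

The following theorem is \cite{GS}, Theorem 5.1, with the additional assertion (v).

\begin{thm}\label{main}
Let $(A_f)$ hold, let $\xi\in\HH$, and let $(Y,Z)$ solve \eqref{bsde}. Fix
$k\in\{1,\dots,m\}$ and $\theta=\theta_k\in\,]0,1]$. In the following assertions,
$c_1,\dots,c_5$ stand for suitable positive constants and $N_k$ for a suitable Borel set with
$\lambda(N_k)=0$.
\begin{enumerate}
\item[(i)] For all $s\in[r_{k-1},r_k]$,
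\[ \|Y_{r_k}-\E_sY_{r_k}\|^2\le c_1(r_k-s)^\theta. \]
\item[(ii)] For all $r_{k-1}\le s<t\le r_k$,
\[ \|Y_t-Y_s\|^2\le c_2\int_s^t(r_k-r)^{\theta-1}\dd r. \]
\item[(iii)] For a.e.\ $s\in[r_{k-1},r_k[$,
\[ \|Z_{s,\cdot}\|^2_{L_2(\PP\otimes\mu)}\le c_3(r_k-s)^{\theta-1}. \]
\item[(iv)] For all $s<t$ in $[r_{k-1},r_k[\,\setminus N_k$ and all $h\in L_2(\mu)$,
\[
 \Bigl\|\int_\R(Z_{t,x}-Z_{s,x})h(x)\,\mu(\mathrm dx)\Bigr\|^2
 \le c_4\|h\|^2_{L_2(\mu)}\int_s^t(r_k-r)^{\theta-2}\dd r.
\]
\item[(v)] For all $s<t$ in $[r_{k-1},r_k[\,\setminus N_k$,
\[
 \|Z_{t,\cdot}-Z_{s,\cdot}\|^2_{L_2(\PP\otimes\mu)}\le c_5\int_s^t(r_k-r)^{\theta-2}\dd r.
\]
\end{enumerate}
Then
\[
 \mathrm{(i)}\Leftrightarrow\mathrm{(ii)}\Leftrightarrow\mathrm{(iii)}
 \Rightarrow\mathrm{(v)}\Rightarrow\mathrm{(iv)}.
\]
\end{thm}

\begin{rem}
For $\theta<1$, assertion (v) is equivalent to (i)--(iii). Indeed, fix
$s\in\,]q,R[\,\setminus N_k$ with $\|Z_s\|<\infty$. Then (v) gives
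$\|Z_t-Z_s\|^2\le\frac{c_5}{1-\theta}(R-\max\{s,t\})^{\theta-1}$ for a.e.\ $t\in\,]q,R[$, which
implies (iii). This is the analogue of an equivalence for diffusions in \cite{GGG},
Theorem 1. In contrast, (iv) does not imply (iii), see \cite{GS}, Remark 5.2(ii).
\end{rem}

The proof rests on one estimate for the generator. We write
\[
 p(t):=(R-t)^{\theta/2-1}\qquad\text{and}\qquad
 Jw(t):=\int_t^R\frac{w(a)}{\sqrt{a-t}}\dd a\quad\text{for }w\ge0,
\]
and denote the beta function by $B$.

\begin{lem}\label{lem:key}
In the setting of Theorem~\ref{main}, suppose that \textup{(i)} holds. Then there is a
constant $C$ such that, for a.e.\ $t\in\,]q,R[$ and all $s\in\,]q,t[$,
\[
 \|\ff_t-\E_s\ff_t\|\le C\,p(t)\sqrt{t-s}.
\]
\end{lem}

\begin{proof}
Let $w(t):=Ae^{\beta(R-t)}p(t)$, with $A,\beta>0$ to be chosen, and
\[
 \mathcal C_w:=\bigl\{g\in\mathcal C:\text{ for a.e. }a,\ \
 \|g_a-\E_sg_a\|\le w(a)\sqrt{a-s}\ \text{ for all }s\in\,]q,a[\,\bigr\}.
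\]
This set contains $0$. It is closed, since a convergent sequence in $\mathcal L$ has a
subsequence which converges in $L_2$ for a.e.\ $a$. By Lemmas~\ref{lem:fix} and
\ref{lem:structure}, it suffices to choose $A$ and $\beta$ such that $\Psi(g)$ satisfies the
inequality defining $\mathcal C_w$ whenever $g\in\mathcal C_w$.

Let $g\in\mathcal C_w$. Lemma~\ref{lem:taylor}(ii) applies to $Y_R$ with $K=\sqrt{c_1}$ and
exponent $\theta$, and to $g_a$ with $K=w(a)$ and exponent $1$. Take $t$ such that
\eqref{Zg} holds, and $s\in\,]q,t[$. From \eqref{Yg} and \eqref{est1} we get
\begin{align*}
 \|Y^g_t-\E_sY^g_t\|
 &\le\|\E_tY_R-\E_sY_R\|+\int_t^R\|\E_tg_a-\E_sg_a\|\dd a\\
 &\le\sqrt{t-s}\,\Bigl(\sqrt{c_1}(R-t)^{(\theta-1)/2}+\int_t^Rw(a)\dd a\Bigr)
 \le\sqrt{T(t-s)}\,\bigl(\sqrt{c_1}\,p(t)+Jw(t)\bigr).
\end{align*}
From \eqref{Zg}, the martingale property $\E_s\zeta_t=\zeta_s$ and \eqref{est2} we get
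\begin{align*}
 \|Z^g_t-\E_sZ^g_t\|
 &\le\|\zeta_t(Y_R)-\zeta_s(Y_R)\|+\int_t^R\|\zeta_t(g_a)-\zeta_s(g_a)\|\dd a\\
 &\le\sqrt{2(t-s)}\,\bigl(\sqrt{c_1}\,p(t)+Jw(t)\bigr).
\end{align*}
Furthermore, $\|X_t-\E_sX_t\|=\sqrt{\mu(\R)(t-s)}$ and $1\le T^{1-\theta/2}p(t)$. Since
$\E_s\Psi(g)_t$ is the best $\mathcal F_s$-measurable approximation of $\Psi(g)_t$, the
Lipschitz condition gives
\begin{equation}\label{chain}
\begin{aligned}
 \|\Psi(g)_t-\E_s\Psi(g)_t\|
 &\le\bigl\|f(t,X_t,Y^g_t,\bar Z^g_t)-f(t,\E_sX_t,\E_sY^g_t,\E_s\bar Z^g_t)\bigr\|\\
 &\le C_0\bigl(p(t)+Jw(t)\bigr)\sqrt{t-s},
\end{aligned}
\end{equation}
where $C_0>0$ does not depend on $A$, $\beta$ or $g$. Using $e^{-x}\le x^{-1/4}$ with
$x=\beta(a-t)$, we obtain
\[
 Jw(t)\le Ae^{\beta(R-t)}\beta^{-1/4}\int_t^R(R-a)^{\theta/2-1}(a-t)^{-3/4}\dd a
 \le(T/\beta)^{1/4}B\bigl(\tfrac\theta2,\tfrac14\bigr)\,w(t).
\]
Choose $A:=2C_0$, and $\beta$ so large that $C_0Jw\le w/2$. Then the right-hand side of
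\eqref{chain} is at most $w(t)\sqrt{t-s}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(iii) $\Rightarrow$ (ii): By \eqref{bsde}, It\^o's isometry and the Cauchy--Schwarz
inequality,
\[
 \|Y_t-Y_s\|^2\le2(t-s)\int_0^T\|\ff_r\|^2\dd r+2\int_s^t\|Z_r\|^2\dd r.
\]
It remains to note that $t-s\le T^{1-\theta}\int_s^t(R-r)^{\theta-1}\dd r$.

\smallskip
(ii) $\Rightarrow$ (i): We have
$\|Y_R-\E_sY_R\|^2\le\|Y_R-Y_s\|^2\le\frac{c_2}\theta(R-s)^\theta$.

\smallskip
(i) $\Rightarrow$ (iii): Let $N_k$ be a Borel null set containing $q$, outside of which
\eqref{Zg} holds for $g=\ff$. By Lemmas~\ref{lem:structure} and \ref{lem:key}, we may apply
Lemma~\ref{lem:taylor}(ii) to $\ff_a$ with $K=Cp(a)$ and exponent $1$, for a.e.\ $a$. As before,
it also applies to $Y_R$. For $t\in\,]q,R[\,\setminus N_k$, \eqref{est0} yields
\[
 \|Z_t\|\le\sqrt{c_1}(R-t)^{(\theta-1)/2}+C\int_t^Rp(a)\dd a
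 \le\Bigl(\sqrt{c_1}+\frac{2C\sqrt T}\theta\Bigr)(R-t)^{(\theta-1)/2}.
\]

\smallskip
(i) $\Rightarrow$ (v): Let $s<t$ belong to $]q,R[\,\setminus N_k$, and put
$D:=\int_s^t(R-r)^{\theta-2}\dd r=\int_s^tp(r)^2\dd r$. By \eqref{Zg},
\[
 Z_t-Z_s=\bigl(\zeta_t(Y_R)-\zeta_s(Y_R)\bigr)
 +\int_t^R\bigl(\zeta_t(\ff_a)-\zeta_s(\ff_a)\bigr)\dd a-\int_s^t\zeta_s(\ff_a)\dd a.
\]
We apply \eqref{est2} to the first two terms and \eqref{est0} to the third:
\[
 \|Z_t-Z_s\|\le\sqrt{2c_1D}+C\sqrt{2(t-s)}\,Jp(t)+C\int_s^tp(a)\dd a.
\]
The last integral is at most $\sqrt{TD}$. For the middle term we use
$Jp(t)=B(\frac\theta2,\frac12)(R-t)^{(\theta-1)/2}$ together with
\[
 D\ge(R-t)^\theta\int_s^t\frac{\mathrm dr}{(R-r)^2}
 =\frac{(t-s)(R-t)^{\theta-1}}{R-s}\ge\frac{(t-s)(R-t)^{\theta-1}}T.
\]
Thus all three terms are bounded by constant multiples of $\sqrt D$.

\smallskip
(v) $\Rightarrow$ (iv): Apply the Cauchy--Schwarz inequality in $L_2(\mu)$.
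\end{proof}

\section{Concluding remarks}

\begin{enumerate}
\item[1.] A sufficient condition for assertion (i) which involves only $\xi$ is given in
\cite{GS}, Theorem 6.1. We have not used or reproved that result. Combined with
Theorem~\ref{main}, it now also yields (v).

\item[2.] The continuity of $f$ in time was not essential. It is enough that $f$ is
measurable, satisfies the Lipschitz condition, and has $\int_0^T|f(t,0,0,0)|^2\dd t<\infty$.

\item[3.] The generator may be any such function of $(t,X_t,Y_t,Z_t)$ which is Lipschitz in
$Z_t\in L_2(\mu)$, instead of depending on $\bar Z_t$ only. Indeed, Lemma~\ref{lem:taylor}(i)
holds for every $\kappa'$, so $Z^g_t$ is a $\mathcal G_t$-measurable element of the separable
space $L_2(\mu)$, and all our estimates for $Z^g$ are in the norm of $L_2(\PP\otimes\mu)$.

\item[4.] The argument depends on orthogonality and on the form \eqref{kernels} of the
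kernels. It does not cover the $L_p$-estimates for $p>2$ or the general forward diffusions
of \cite{GGG}.
\end{enumerate}

\end{document}
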